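# Efficiency bounds for nonparametric regression with longitudinal data and their attainment by cross-validation over subjects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-validation over subjects is known to track the squared error loss of penalized splines for longitudinal data. This leaves open how small the loss of any estimator can be, and whether that limit can be reached when the within-subject covariance is unknown. We answer both questions to first order for essentially arbitrary function classes. With bounded cluster sizes, the minimax risk is that of a Gaussian white noise model whose information operator comes from generalized least squares. An estimator selected by cross-validation over subjects attains it without knowing the covariance, the design law or the error law. No minimal smoothness is needed. For continuous observation-level covariates, the bound depends only on the diagonal of the inverse covariance matrix. For functional data with a growing number of visits, the minimax risk is the integrated variance of the trajectories divided by the number of subjects, plus a white noise risk at the level of the measurement error. This gives the exact risk throughout the transition from sparse to dense sampling.

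## 1. Introduction

Fitting a flexible regression model to longitudinal data involves two choices: the amount of smoothing, and a working covariance in the sense of Liang and Zeger (1986). Both are commonly made by the leave-subject-out cross-validation of Rice and Silverman (1991). Xu and Huang (2012) justified this practice for penalized splines. For a given working correlation and given penalties, they showed that the cross-validation score is asymptotically equivalent to the squared error loss, up to a term free of these choices.

Such a result compares members of one family of linear estimators. It does not say how much accuracy the data permit. This paper has two aims. The first is to find the smallest risk available to any estimator, including one that is told the covariance. The second is to show that cross-validation over subjects reaches this risk when the covariance is unknown.

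We observe $n$ independent and identically distributed subjects. Subject $i$ has design $\mathbf x_i=(x_{i1},\dots,x_{in_i})$, with entries in a measurable space $\mathcal X$, and response vector $\mathbf y_i$. The size $n_i$ is part of the design, whose law is denoted by $P$. For a function $h$ on $\mathcal X$, write $h(\mathbf x_i)=(h(x_{i1}),\dots,h(x_{in_i}))^T$. The marginal model is

$$
\mathbf y_i=\mu(\mathbf x_i)+\mathbf e_i,\qquad E(\mathbf e_i\mid\mathbf x_i)=0,\qquad \operatorname{cov}(\mathbf e_i\mid \mathbf x_i)=\Sigma(\mathbf x_i),\qquad \mu\in\mathcal F. \tag{1}
$$

Additive, partially linear and varying-coefficient models correspond to particular classes $\mathcal F$.

For finite-dimensional parameters, efficiency in such models is well understood; see Chamberlain (1987) and Cheng, Honda and Li (2016). For the function $\mu$, the question has been studied one smoother at a time. Lin and Carroll (2000) found that conventional kernel estimating equations generally do best by ignoring the correlation. Wang (2003) constructed a kernel estimator that benefits from the true covariance, and Zhu, Fung and He (2008) obtained a parallel result for regression splines. Chen and Jin (2005) and Chen, Fan and Jin (2008) studied local polynomials, the latter proving linear minimax efficiency. Bounds over all estimators determine rates, as in Cai and Yuan (2011) and recently in Gupta and Sriperumbudur (2026), Li (2026) and Patilea and Saidi (2026). With bounded cluster sizes and nondegenerate covariances the rate does not depend on the correlation, so a rate cannot show whether the correlation has been used well.

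For independent data, exact risks are known over Sobolev and Besov classes [Pinsker (1980), Efromovich and Pinsker (1996), Donoho and Johnstone (1999)]. They can be carried between models by Le Cam equivalence [Brown and Low (1996), Grama and Nussbaum (2002), Reiß (2008), Jirak, Meister and Rohde (2026)], which has been extended to certain specified dependent errors [Schmidt-Hieber (2014), Dette and Kroll (2021)]. That route needs a model for the error law, and it fails at low smoothness [Brown and Zhang (1998)]. Model (1) specifies only two moments, and the second is unknown.

We show that the exact risk can nevertheless be identified and attained. Theorem 2.1 treats bounded cluster sizes and arbitrary designs. Theorem 2.2 identifies the part of the covariance that matters. Theorem 4.1 treats growing cluster sizes and turns the rate of Cai and Yuan (2011) into an asymptotic formula.

The proof combines three known ideas. Lindeberg's method for free energies comes from Carmona and Hu (2006), Chatterjee (2006) and Korada and Montanari (2011). Trading a subexponential factor in probability for a short list of candidates is a device from information theory; compare Ahlswede, Gács and Körner (1976). Selecting on a small held-out sample without losing a sharp constant is familiar from aggregation [Nemirovski (2000), van der Vaart, Dudoit and van der Laan (2006)].

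Our estimator shows what is statistically possible and is not a practical algorithm. It examines a very large list of candidates, and it holds out blocks of subjects rather than one subject at a time.

Section 2 states the results for bounded clusters, Section 3 constructs the estimator, and Section 4 treats large clusters. The proofs are in the Appendix.

## 2. The efficiency bound

### 2.1. Heuristic justification

Let $\varepsilon_n^2$ be the order of the risk, and suppose that the errors are Gaussian with known covariance. Near the true function, the posterior mean under a least favorable prior is minimax, and an average of several posterior draws is almost as good.

Now let the errors be non-Gaussian and the covariance only approximately known. The Gaussian formula gives a quasi-posterior that may behave quite differently. However, the logarithm of the mass that it gives to a set changes by only $o(n\varepsilon_n^2)$. A list of $\exp\{o(n\varepsilon_n^2)\}$ averages of draws therefore still contains a nearly minimax estimate. Cross-validation finds it, because selecting from a list $\mathcal G$ costs a multiple of $n^{-1}\log|\mathcal G|=o(\varepsilon_n^2)$.

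### 2.2. Loss function and benchmark

We use the population version of the loss of Xu and Huang (2012), namely $\|\hat\mu-\mu\|^2$ with

$$
\|h\|^2=E|h(\mathbf x_1)|^2=\int h^2\,d\nu,\qquad \nu(\cdot)=E\sum_{j}1(x_{1j}\in\cdot).
$$

Define the information form

$$
J(g,h)=E\{g(\mathbf x_1)^T\Sigma(\mathbf x_1)^{-1}h(\mathbf x_1)\},\qquad J(h)=J(h,h).
$$

In the *white noise model of size $n$*, one observes

$$
Y(h)=J(\mu,h)+n^{-1/2}\zeta(h),\qquad h\in L^2(\nu), \tag{2}
$$

where $\zeta$ is a centered Gaussian process with covariance $J$. Our benchmark is the minimax risk in this model,

$$
\rho(n)=\inf_{\tilde\mu}\sup_{\mu\in\mathcal F}E\|\tilde\mu-\mu\|^2 .
$$

It is defined for real $n>0$, is nonincreasing in $n$, and depends on $P$, $\Sigma$ and $\mathcal F$.

### 2.3. Regularity conditions

Fix $\kappa\ge1$. A *working covariance* assigns to each design a symmetric matrix of the matching size with eigenvalues in $[1/\kappa,\kappa]$. Let $H(u)$ be the logarithm of the number of sup-norm balls of radius $u$ needed to cover $\mathcal F$.

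*Condition 1.* We have $n_i\le\kappa^2$, the eigenvalues of $\Sigma(\mathbf x)$ lie in $[1/\kappa,\kappa]$, and $E\{\exp(|u^T\mathbf e_i|/\kappa)\mid\mathbf x_i\}\le4$ for all unit vectors $u$.

*Condition 2.* The members of $\mathcal F$ are bounded by $\kappa$. The sequence $\varepsilon_n\to0$ satisfies $n\varepsilon_n^2/(\log n)^2\to\infty$ and $H(u\varepsilon_n)=O(n\varepsilon_n^2)$ for each fixed $u>0$.

*Condition 3.* We are given a set $\mathcal W_n$ of at most $n$ working covariances such that
$$\min_{W\in\mathcal W_n}\sup_{\mathbf x}\|W(\mathbf x)-\Sigma(\mathbf x)\|_{\rm op}\to0.$$

Gaussian errors satisfy the moment bound in Condition 1 automatically. Condition 2 takes $\varepsilon_n$ to be the usual entropy rate [Yang and Barron (1999)]. For a Hölder ball of any order $\alpha>0$ on $[0,1]^d$, it holds with $\varepsilon_n=n^{-\alpha/(2\alpha+d)}$. It also holds for finite sums of such balls, as in additive models.

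Condition 3 does not require a correct parametric model for the covariance. If $\mathcal X$ is a compact metric space, let $\mathcal W_n$ consist of the first $n$ terms of a dense sequence of continuous working covariances. The condition then holds for every continuous $\Sigma$.

There is no condition on the design law. Covariates may be discrete or continuous, and may be constant or dependent within a subject.

### 2.4. Optimality of cross-validation over subjects

Section 3 defines an estimator $\hat\mu$ that depends only on the data, $\mathcal F$, $\varepsilon_n$, $\kappa$ and $\mathcal W_n$. We call $\mathcal F$ *star-shaped* if it contains the segments joining one fixed member to all the others. Convex classes are star-shaped.

**Theorem 2.1.** *Assume Conditions 1–3, and fix $\eta\in(0,1)$.*

*(i) For every error law allowed by Condition 1,*
$$
\sup_{\mu\in\mathcal F}E\|\hat\mu-\mu\|^2\le\rho((1-\eta)n)+o(\varepsilon_n^2).
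$$

*(ii) If the errors are conditionally Gaussian, then*
$$
\inf_{\tilde\mu}\sup_{\mu\in\mathcal F}E\|\tilde\mu-\mu\|^2\ge\rho((1+\eta)n)-o(\varepsilon_n^2),
$$
*even when $\tilde\mu$ may depend on $P$ and $\Sigma$.*

*(iii) If $\mathcal F$ is star-shaped, both statements hold with $\eta=0$.*

*The remainders are uniform over design laws and error laws. They are also uniform over any set of covariances on which Condition 3 holds uniformly.*

For the usual smoothness classes and a design density bounded below, $\rho(n)$ is of order $\varepsilon_n^2$. Part (iii) then says that the minimax risk in model (1) is $\{1+o(1)\}\rho(n)$ and that $\hat\mu$ attains it. To first order, nothing is lost by not knowing the covariance, and no error law with that covariance is harder than the Gaussian one.

The form $J$ is not local, since it couples the values of $h$ at different visits. The next result shows that the coupling can often be discarded. Define $w$ by

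$$
J_w(h):=\int h^2w\,d\nu=E\sum_j h(x_{1j})^2\{\Sigma(\mathbf x_1)^{-1}\}_{jj}.
$$

Let $\rho_w(n)$ be the minimax risk in (2) with $J_w$ in place of $J$. This is the ordinary heteroscedastic white noise model.

**Theorem 2.2.** *Assume Conditions 1 and 2 for fixed $P$ and $\Sigma$. Suppose that the measure $E\sum_{j\ne l}1\{(x_{1j},x_{1l})\in\cdot\}$ has a square-integrable density with respect to $\nu\otimes\nu$. Then, for each $\eta\in(0,1)$,*
$$
\rho_w((1+\eta)n)-o(\varepsilon_n^2)\le\rho(n)\le\rho_w((1-\eta)n)+o(\varepsilon_n^2).
$$
*Hence Theorem 2.1 holds at $(P,\Sigma)$ with $\rho_w$ in place of $\rho$.*

The number $1/(\Sigma^{-1})_{jj}$ is the variance of the $j$th error left after its best linear prediction from the other visits. The same quantity appears in the variance of the kernel estimator of Wang (2003). Theorem 2.2 shows that it sets the limit for all estimators, linear or not.

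*Remark 1.* One estimator can serve a sequence of classes $\mathcal F_1,\mathcal F_2,\dots$, each satisfying Condition 2 with the same $\kappa$. Include the candidates for the first $n$ classes in the last step of Section 3. The proof is unchanged, and Theorem 2.1(i) then holds for every class simultaneously. Thus unknown smoothness also costs nothing to first order.

### 2.5. An example

Suppose that each subject has $m$ visits, the covariates are independent and uniform on $[0,1]$, and $\Sigma$ is a constant matrix. Then $w=\operatorname{tr}(\Sigma^{-1})/m$.

Let $\mathcal F$ be the periodic Sobolev ball $\{\int(\mu^{(\alpha)})^2\le r^2,\ |\int\mu|\le1\}$, with $\alpha$ a positive integer. Pinsker's theorem [Tsybakov (2009), Theorem 3.1] states that its minimax $L^2[0,1]$ risk in white noise of variance $v\to0$ is asymptotic to $C_{\alpha,r}v^{2\alpha/(2\alpha+1)}$, where

$$
C_{\alpha,r}=\{(2\alpha+1)r^2\}^{1/(2\alpha+1)}\Big\{\frac{\alpha}{\pi(\alpha+1)}\Big\}^{2\alpha/(2\alpha+1)}.
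$$

The bound on $\int\mu$ changes the risk by only $O(v)$. By Theorems 2.1 and 2.2, the minimax $L^2[0,1]$ risk for the longitudinal data is therefore asymptotic to
$$
C_{\alpha,r}\{n\operatorname{tr}(\Sigma^{-1})\}^{-2\alpha/(2\alpha+1)}.
$$
If the covariate is instead constant within subjects, then $J(h)=\mathbf 1^T\Sigma^{-1}\mathbf 1\int h^2$. Theorem 2.1 gives the same formula with $\mathbf 1^T\Sigma^{-1}\mathbf 1$ in place of the trace.

Xu and Huang (2012) simulated five visits with unit variance and exchangeable correlation $0.8$. With this covariance, one observation is worth about $4.05$ independent observations for an observation-level covariate, and about $0.24$ for a subject-level covariate.

## 3. Construction of the estimator

For a set $I$ of held-out subjects, define the cross-validation score
$$
\mathrm{CV}_I(g)=\sum_{i\in I}|\mathbf y_i-g(\mathbf x_i)|^2 .
$$
Set aside $\lceil n/\log n\rceil$ subjects for a final comparison. From the others we build one estimator for each $W\in\mathcal W_n$ and each accuracy level $v\in\{12,\dots,n\}$.

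Split these subjects into blocks $I_0,I_1,I_2,I_3$. Each of $I_0$, $I_1$ and $I_3$ receives a fraction of about $1/v$, and $I_2$ receives the rest. Let $\hat P$ be the empirical law of the designs in $I_0$. Partition $\mathcal F$ into finitely many *cells* of small sup-norm diameter. This diameter and the constants $M,k,\gamma$ below depend on $v$ and are chosen in the Appendix. Write $\varepsilon=\varepsilon_n$. Nets are taken in the sup norm and consist of members of the set being covered.

Steps 1–3 are carried out in each cell.

*Step 1.* Let the pilot $p$ minimize $\mathrm{CV}_{I_1}$ over a $2\varepsilon$-net of the cell with at most $e^{H(\varepsilon)}$ points.

*Step 2.* Take a finite $n^{-1}$-net of the cell containing the previous net. Let $S$ be the set of its points within distance $3M\varepsilon$ of $p$, the norm being computed under $\hat P$. Consider the fictitious problem in which $|I_2|$ subjects have designs drawn from $\hat P$ and Gaussian errors with covariance $W$. Let $\pi$ be a least favorable prior on $S$ for this problem.

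*Step 3.* Form the quasi-posterior
$$
\hat\pi(g)\propto\pi(g)\exp\Big[-\frac12\sum_{i\in I_2}\{\mathbf y_i-g(\mathbf x_i)\}^TW(\mathbf x_i)^{-1}\{\mathbf y_i-g(\mathbf x_i)\}\Big].
$$
Draw $k$ functions independently from $\hat\pi$ and average them. Repeat this independently $\lceil e^{\gamma n\varepsilon^2}\rceil$ times.

*Step 4.* Let $\hat\mu_{v,W}$ minimize $\mathrm{CV}_{I_3}$ over the pilots and averages from all cells.

Finally, $\hat\mu$ is the $\hat\mu_{v,W}$ with the smallest score on the subjects set aside at the start. By Jensen's inequality, averaging over the random draws removes the randomization without increasing the risk.

## 4. Large clusters

Consider the functional data model

$$
y_{ij}=\mu(x_{ij})+Z_i(x_{ij})+e_{ij},\qquad i\le n,\quad j\le m. \tag{3}
$$

The $x_{ij}$ are uniform on $[0,1]^d$. The $Z_i$ are copies of a centered continuous process $Z$ with covariance function $\Gamma$, and the $e_{ij}$ are copies of a centered variable $e$ with variance $\sigma^2$. All these objects are independent. In this section the loss is the squared $L^2[0,1]^d$ norm.

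*Condition 4.* All exponential moments of $\|Z\|_\infty$ and $|e|$ are finite, $\sigma^2\in[1/\kappa,\kappa]$, and $E\exp(|e|/\kappa)\le4$. The members of $\mathcal F$ are continuous.

Put $N=nm$ and $\operatorname{tr}\Gamma=\int\Gamma(x,x)\,dx$. Let $\rho_\sigma(N)$ be the minimax risk over $\mathcal F$ in standard white noise of variance $\sigma^2/N$.

**Theorem 4.1.** *Assume Conditions 2 and 4, and let $m=m_n\to\infty$ at any rate.*

*(i) There is an estimator, not depending on the laws of $Z$ and $e$, such that for every $\eta\in(0,1)$,*
$$
\sup_{\mu\in\mathcal F}E\|\hat\mu-\mu\|^2\le\frac{\operatorname{tr}\Gamma}{n}+\rho_\sigma((1-\eta)N)+o(\varepsilon_N^2+n^{-1}).
$$

*(ii) Suppose that $\mathcal F$ is convex and symmetric, and that $Z$ and $e$ are Gaussian. Suppose also that the reproducing kernel Hilbert space of $\Gamma$ has a dense subspace contained in the linear span of $\mathcal F$. Then, whether or not $\Gamma$ and $\sigma^2$ are known, the minimax risk equals*
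$$
\frac{\operatorname{tr}\Gamma}{n}+\rho_\sigma(N)+o(\varepsilon_N^2+n^{-1}),
$$
*and the estimator in (i) attains it.*

The span condition holds, for instance, for Brownian motion and any Hölder ball. It also holds for any continuous stationary Gaussian process on the circle and the Sobolev ball of Section 2.5. In the latter case, if $\Gamma\neq0$, the minimax risk is asymptotic to
$$
\frac{\operatorname{tr}\Gamma}{n}+C_{\alpha,r}\Big(\frac{\sigma^2}{nm}\Big)^{2\alpha/(2\alpha+1)} .
$$
This holds below, at and above the transition $m\asymp n^{1/(2\alpha)}$ found by Cai and Yuan (2011).

*Remark 2.* The second term involves $\sigma^2$ rather than the marginal variance $\sigma^2+\Gamma(x,x)$. Thus the trajectories contribute only the parametric term, even far below the transition. For fixed $m$, model (3) is covered by Theorems 2.1 and 2.2, with $1/w(x)$ in the role of $\sigma^2$.

## Appendix: Technical proofs

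We first introduce a notation covering both clustered data and white noise. Lemmas A.1–A.3 lead to Proposition A.1, which compares two such models. Lemma A.4 deals with the unknown design law. The three theorems follow from these results.

A *geometry* $\mathfrak a$ is the law of a pair $(X,W)$. Here $X$ is a linear map from bounded functions into a Hilbert space, with $|Xh|\le\kappa\|h\|_\infty$, and $W$ is a self-adjoint operator on that space with spectrum in $[1/\kappa,\kappa]$. Put
$$
\|h\|_{\mathfrak a}^2=E|Xh|^2,\qquad J_{\mathfrak a}(h)=E\langle Xh,W^{-1}Xh\rangle .
$$
A *unit* consists of $(X_i,W_i)$ and $y_i=X_i\mu+e_i$. In the *Gaussian model* $\mathfrak a$, the units are independent and $e_i$ is conditionally centered Gaussian with covariance $W_i$. Let $R_{\mathfrak a}(n)$ be its minimax risk over $\mathcal F$ with $n$ units and loss $\|\cdot\|^2_{\mathfrak a}$. Let $B_{\mathfrak a}(n)\le R_{\mathfrak a}(n)$ be the supremum of its Bayes risks over finitely supported priors on $\mathcal F$. Both are nonincreasing in $n$.

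Clustered data have $Xh=h(\mathbf x)$, and we denote their geometry by $(P,W)$. For white noise, $X$ is the inclusion into $L^2(\nu)$, $W^{-1}$ is the operator representing $J$, and $y_i$ is observed through its inner products. Denote this geometry by $\mathfrak w$. By sufficiency, $R_{\mathfrak w}(n)=\rho(n)$. The steps of Section 3 make sense in this notation after dropping the terms quadratic in $y_i$, which do not depend on $g$.

We also need errors that are neither Gaussian nor exactly centered. Consider independent units in which $(X_i,W_i)$ has law $\mathfrak b$, and write $E_i$ for expectation given $(X_i,W_i)$. For a block $I$ of units, we use the following assumptions.

* **(E1)** $E_i\exp(|\langle u,e_i\rangle|/\kappa)\le b_i$ for all unit vectors $u$, where the constants $b_i$ have average at most 8 over $I$.
* **(E2)** $\big||I|^{-1}\sum_{i\in I}E\langle V_iX_ih,e_i\rangle\big|\le\beta\|h\|_{\mathfrak b}$ for all $h$, both when $V_i$ is the identity and when $V_i=W_i^{-1}$.
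* **(E3)** $|E_ie_i|^2\le d_i$ and $\|E_i(e_i\otimes e_i)-W_i\|_{\rm op}\le d_i$, where the constants $d_i$ have average at most $\delta$ over $I$.

Gaussian models satisfy these with $b_i=4$ and $\beta=d_i=0$. Unless stated otherwise, $C$ denotes a constant depending only on $\kappa$.

**Lemma A.1.** *Let $\mathcal G$ be a nonrandom finite set of functions, and let $\mu$ and the members of $\mathcal G$ be bounded by $2\kappa$. Let $\hat g$ minimize $\sum_{i\in I}(|X_ig|^2-2\langle y_i,X_ig\rangle)$ over $\mathcal G$. Under (E1) and (E2), for $s\in(0,1]$ and $z>0$, with probability at least $1-e^{-z}$,*
$$
\|\hat g-\mu\|_{\mathfrak b}^2\le(1+s)\min_{g\in\mathcal G}\|g-\mu\|_{\mathfrak b}^2+\frac Cs\Big\{\frac{\log|\mathcal G|+z}{|I|}+\beta^2\Big\}.
$$
*The same bound holds in expectation with $z=1$.*

*Proof.* Let $g^*$ attain the minimum. For $g\in\mathcal G$, put $h=g-g^*$ and
$$
U_i=|X_i(g-\mu)|^2-|X_i(g^*-\mu)|^2-2\langle X_ih,e_i\rangle .
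$$
The average of $EU_i$ is at least $\|g-\mu\|_{\mathfrak b}^2-\|g^*-\mu\|_{\mathfrak b}^2-2\beta\|h\|_{\mathfrak b}$. Also $|U_i|\le|X_ih|(C+2|\langle u_i,e_i\rangle|)$, where $u_i$ is the direction of $X_ih$ and $|X_ih|\le4\kappa^2$. Hence, for $0<\lambda\le1/(16\kappa^3)$,
$$
\log Ee^{-\lambda(U_i-EU_i)}\le\tfrac12\lambda^2E(U_i^2e^{\lambda|U_i|})\le C\lambda^2b_i\|h\|_{\mathfrak b}^2 .
$$
By Chernoff's inequality and a union bound, with probability at least $1-e^{-z}$, every $g$ satisfies
$$
\frac1{|I|}\sum_{i\in I}(EU_i-U_i)\le C\lambda\|h\|_{\mathfrak b}^2+\frac{\log|\mathcal G|+z}{\lambda|I|}.
$$
At $g=\hat g$ we have $\sum U_i\le0$ and $\|h\|_{\mathfrak b}\le2\|\hat g-\mu\|_{\mathfrak b}$. Use $2\beta\|h\|_{\mathfrak b}\le\lambda\|h\|_{\mathfrak b}^2+\beta^2/\lambda$ and take $\lambda$ to be a small multiple of $s$. Integrating over $z$ gives the bound in expectation. ∎

Applied to white noise and a $2\varepsilon_n$-net of $\mathcal F$, the lemma gives

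$$
\rho(cn)=O(\varepsilon_n^2)\quad\text{for each fixed }c>0, \tag{A.1}
$$

uniformly in $P$ and $\Sigma$. The next lemma is classical.

**Lemma A.2.** *Let $S\subset\mathcal F$ be finite. In the Gaussian model $\mathfrak a$ with $n$ units, the posterior mean under a least favorable prior $\pi$ on $S$ has risk at most $B_{\mathfrak a}(n)$ at every $g\in S$.*

*Proof.* The Bayes risk $b(\cdot)$ is upper semicontinuous on the simplex, so a maximizer $\pi$ exists. Let $\pi_s=(1-s)\pi+s\delta_g$, and let $r_s$ be the risk at $g$ of its posterior mean. Then
$$b(\pi)\ge b(\pi_s)\ge(1-s)b(\pi)+sr_s,$$
so $r_s\le b(\pi)$ for $s>0$. The likelihoods are positive, so the posterior means converge as $s\to0$. Dominated convergence gives $r_0\le b(\pi)\le B_{\mathfrak a}(n)$. ∎

For a positive measure $\pi$ on a finite set and a function $\Psi$ on that set, put
$$\Phi(\Psi)=\log\sum_a\pi(a)e^{\Psi(a)}.$$
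For a random function $\xi$, write $D=\xi(a)-\xi(b)$ and define
$$v_\xi(a,b)=ED^2,\qquad \theta(\xi)=\max_{a,b}E(|D|^3e^{2|D|}).$$

**Lemma A.3.** *Let $\Psi=\psi+\sum_i\xi_i$ and $\Psi'=\psi'+\sum_i\xi_i'$, where $\psi,\psi'$ are nonrandom and all the $\xi_i,\xi_i'$ are independent and centered. Then*
$$
|E\Phi(\Psi)-E\Phi(\Psi')|\le\max|\psi-\psi'|+\sum_i\Big\{\tfrac14\max|v_{\xi_i}-v_{\xi_i'}|+2\theta(\xi_i)+2\theta(\xi_i')\Big\},
$$
$$
\operatorname{var}\Phi(\Psi)\le\sum_i\max_aE\{\xi_i(a)^2e^{2|\xi_i(a)|}\}.
$$

*Proof.* Changing $\psi$ to $\psi'$ changes $\Phi$ by at most $\max|\psi-\psi'|$. Next replace the $\xi_i$ by the $\xi_i'$ one at a time. Adding a term $\xi$ to the others changes $\Phi$ by $\log[e^\xi]$. Here $[\,\cdot\,]$ denotes averaging under the normalized weights formed from the other terms, which are independent of $\xi$.

Put $u=\xi-[\xi]$ and $x=[e^u]-1$. Then
$$0\le x\le\tfrac12[u^2e^{|u|}],\qquad |x-\tfrac12[u^2]|\le\tfrac16[|u|^3e^{|u|}].$$
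Moreover, $0\le x-\log(1+x)\le x^{3/2}\le[|u|^3e^{2|u|}]$ by Jensen's inequality. Therefore
$$
\big|\log[e^\xi]-[\xi]-\tfrac12[u^2]\big|\le2[|u|^3e^{2|u|}].
$$
By convexity, the right side has expectation at most $2\theta(\xi)$. We have $E[\xi]=0$, and $\frac12[u^2]$ is one quarter of the average of $\{\xi(a)-\xi(b)\}^2$ over two independent draws $a,b$. This proves the first bound.

For the second, $[\xi]\le\log[e^\xi]\le[e^\xi]-1$ gives $(\log[e^\xi])^2\le[\xi^2e^{2|\xi|}]$. Apply the Efron–Stein inequality. ∎

**Proposition A.1.** *Fix $\Lambda\geq1$, $\eta\in(0,1/4]$ and $t\in(0,1]$. There are $\delta>0$ and $A,K<\infty$, depending only on $\kappa,\Lambda,\eta,t$, with the following property.*

*Let $\mathcal F$ be totally bounded in the sup norm and bounded by $\kappa$. Let $n\ge A$, $n\varepsilon^2\ge A\log n$ and $H(\varepsilon)\le\Lambda n\varepsilon^2$. Partition $\mathcal F$ into at most $e^{\delta n\varepsilon^2}$ cells of sup-norm diameter at most $\delta$. Let $\mathfrak a,\mathfrak b$ be geometries such that every difference $h$ of two members of one cell satisfies*

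$$
\big|\|h\|_{\mathfrak a}^2-\|h\|_{\mathfrak b}^2\big|+|J_{\mathfrak a}(h)-J_{\mathfrak b}(h)|\le\delta(\|h\|_{\mathfrak a}^2+\|h\|_{\mathfrak b}^2+\varepsilon^2). \tag{A.2}
$$

*Observe $n'\in[n/2,2n]$ independent units with geometry $\mathfrak b$ and $\mu\in\mathcal F$. Split them into blocks $I_1,I_2,I_3$ with $|I_1|=|I_3|=\lceil\eta n'\rceil$, and suppose that each block satisfies (E1)–(E3). Carry out Steps 1–4 of Section 3 with suitable $M,k,\gamma$, using the norm and Gaussian model of $\mathfrak a$ in Step 2. The resulting estimator satisfies*
$$
E\|\tilde\mu-\mu\|_{\mathfrak b}^2\le B_{\mathfrak a}(|I_2|)+t\varepsilon^2+K\beta^2 .
$$

*Proof.* We choose $M,k,s,\gamma,\delta,A$ in this order, with $\gamma\le1$ and $\delta\le1/3$. The list in Step 4 has at most $3e^{(\delta+\gamma)n\varepsilon^2}$ members and contains the pilot $p$ of the cell containing $\mu$.

If $\beta>\delta\varepsilon$, apply Lemma A.1 with $s=1$ in Steps 1 and 4. It bounds the risk by $C(\Lambda\varepsilon^2/\eta+\beta^2)\le K\beta^2$. From now on let $\beta\le\delta\varepsilon$, and work in the cell containing $\mu$.

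*Localization.* By Lemma A.1 with $z=n\varepsilon^2$, there is $M=M(\kappa,\Lambda,\eta)\ge1$ such that $\|p-\mu\|_{\mathfrak b}\le M\varepsilon$ outside an event of probability $e^{-n\varepsilon^2}$. Condition on $I_1$ and assume that this inequality holds.

Let $g_0$ be a point of the fine net with $\|g_0-\mu\|_\infty\le1/n$. By (A.2), $\|h\|^2_{\mathfrak a}\le2\|h\|^2_{\mathfrak b}+\varepsilon^2/2$ within the cell, and likewise with $\mathfrak a$ and $\mathfrak b$ interchanged. For large $A$, it follows that $g_0\in S$. The diameter of $S$ is at most $6M\varepsilon$ under $\mathfrak a$ and at most $9M\varepsilon$ under $\mathfrak b$.

*A good set in the Gaussian model.* Put $R=\min\{B_{\mathfrak a}(|I_2|),36M^2\varepsilon^2\}$ and $k=\lceil144M^2/t\rceil$. Writing $\bar g$ for the average of $g_1,\dots,g_k$, define
$$
\mathcal A=\{(g_1,\dots,g_k)\in S^k:\ \|\bar g-g_0\|_{\mathfrak a}^2\le R+t\varepsilon^2/2\}.
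$$
Let $\pi'$ be the posterior from $|I_2|$ units of the Gaussian model $\mathfrak a$ with true function $g_0$. By Lemma A.2, the average of $k$ draws from $\pi'$ has risk at most
$$R+36M^2\varepsilon^2/k\le R+t\varepsilon^2/4.$$
Markov's inequality gives $E\pi'^{\otimes k}(\mathcal A)\ge p_0:=t/(144M^2+2t)$. In particular, $\mathcal A$ has positive prior mass, and

$$
\Pr\{-\log\pi'^{\otimes k}(\mathcal A)\le\log(2/p_0)\}\ge p_0/2 . \tag{A.3}
$$

*Comparison of the two models.* Below, $C_1$ denotes constants that may depend on $\kappa,M,k,t$, but not on $s,\gamma,\delta,n$. Define
$$
\ell_i(g)=\big\langle W_i^{-1}X_i(g-g_0),\,y_i-X_i(g+g_0)/2\big\rangle,\qquad i\in I_2.
$$
Let $\ell_i'$ be the same expression in the Gaussian model just considered. Then $\hat\pi\propto\pi e^{\sum\ell_i}$ and $\pi'\propto\pi e^{\sum\ell'_i}$.

We have $\sum E\ell'_i(g)=-|I_2|J_{\mathfrak a}(g-g_0)/2$. By (E2) and the choice of $g_0$, the sum $\sum E\ell_i(g)$ differs from $-|I_2|J_{\mathfrak b}(g-g_0)/2$ by at most $C_1(n\beta\varepsilon+\varepsilon)$. Thus (A.2) gives, for large $A$,

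$$
\max_{g\in S}\Big|\sum_i E\ell_i(g)-\sum_i E\ell_i'(g)\Big|\le C_1\delta n\varepsilon^2 . \tag{A.4}
$$

For $g,g'\in S$ and $h=g-g'$, the increment $U_i=\ell_i(g)-\ell_i(g')$ is
$$
U_i=\langle W_i^{-1}X_ih,e_i\rangle+\langle W_i^{-1}X_ih,X_i\{\mu-(g+g')/2\}\rangle .
$$
Because the cell has diameter at most $\delta$, we have $|X_ih|\le\kappa\delta$, and the second term is bounded by $C\delta|X_ih|$. Hence (E1) and (E3) give
$$
|\operatorname{var}U_i-J_{\mathfrak b}(h)|\le C(\delta b_i+d_i)\|h\|_{\mathfrak b}^2 .
$$
Moreover, $|U_i|\le C|X_ih|(1+|\langle u_i,e_i\rangle|)$, where $u_i$ is the direction of $W_i^{-1}X_ih$. Since $Ef(U_i-EU_i)\le Ef(2U_i)$ for even convex $f$, for small $\delta$ we get
$$
E\{|U_i-EU_i|^3e^{2k|U_i-EU_i|}\}\le C_1\delta b_i\|h\|_{\mathfrak b}^2 .
$$
With the square in place of the cube, the bound is $C_1b_i\|h\|_{\mathfrak b}^2$. The same estimates hold for $\ell_i'$, with $\mathfrak a$ in place of $\mathfrak b$, $b_i=4$ and $d_i=0$.

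Now apply Lemma A.3 on $S^k$ and on $\mathcal A$, with measure $\pi^{\otimes k}$ and
$$\Psi(g_1,\dots,g_k)=\sum_i\sum_{l\le k}\ell_i(g_l).$$
An increment for $k$-tuples is a sum of $k$ increments of the type above. Its variance is a linear combination of variances of such increments, by polarization, and its third moment is controlled by convexity. Together with (A.2) and (A.4), the lemma shows that each of the two expected free energies differs between the models by at most $C_1\delta n\varepsilon^2$.

The quantity $-\log\hat\pi^{\otimes k}(\mathcal A)$ is the difference of these two free energies, and similarly for $\pi'$. Since $\ell'_i(g_0)=0$, the variance bound of Lemma A.3 gives
$$\operatorname{var}\{\log\pi'^{\otimes k}(\mathcal A)\}\le C_1n\varepsilon^2.$$
By (A.3) and Chebyshev's inequality, $E\{-\log\pi'^{\otimes k}(\mathcal A)\}\le C_1\{1+(n\varepsilon^2)^{1/2}\}$. Consequently, for large $A$,

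$$
E\{-\log\hat\pi^{\otimes k}(\mathcal A)\}\le C_1\delta n\varepsilon^2 . \tag{A.5}
$$

*The list contains a good estimate.* By (A.5) and Markov's inequality, $\hat\pi^{\otimes k}(\mathcal A)\ge e^{-\gamma n\varepsilon^2/2}$ with probability at least $1-2C_1\delta/\gamma$. On this event, the probability that no tuple drawn in Step 3 lies in $\mathcal A$ is at most $\exp(-e^{\gamma n\varepsilon^2/2})$.

By polarization, $\|\bar g-g_0\|^2$ is a linear combination of squared distances within $S$, with coefficients of total absolute value at most $3/2$. Thus (A.2) shows that every tuple in $\mathcal A$ satisfies
$$\|\bar g-\mu\|_{\mathfrak b}^2\le R+t\varepsilon^2/2+C_1\delta\varepsilon^2.$$
If no such tuple is drawn, the list still contains $p$, whose loss is at most $M^2\varepsilon^2$. The event on which the pilot fails contributes at most $Ce^{-n\varepsilon^2}$. Therefore, for large $A$, the expected smallest loss in the list is at most $R+t\varepsilon^2/2+C_1\delta\varepsilon^2/\gamma$.

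*Selection.* Lemma A.1, applied to $I_3$ given the list, yields
$$
E\|\tilde\mu-\mu\|_{\mathfrak b}^2\le(1+s)\Big(R+\frac{t\varepsilon^2}2+\frac{C_1\delta\varepsilon^2}{\gamma}\Big)+\frac Cs\Big\{\frac{(\delta+\gamma)\varepsilon^2}{\eta}+\frac1{\eta n}+\delta^2\varepsilon^2\Big\}.
$$
Recall that $R\le36M^2\varepsilon^2$. Taking $s$ small, then $\gamma$ small, then $\delta$ small and finally $A$ large makes the right side at most $R+t\varepsilon^2$. ∎

**Lemma A.4.** *Assume Conditions 1 and 2, and fix $\delta,\eta>0$. There is $\tau\in(0,\delta]$ with the following property. Partition $\mathcal F$ into a fixed finite number of cells of diameter at most $\tau$, and let $\hat P$ be the empirical law of $\lceil\eta n\rceil$ designs. For all large $n$, uniformly in $P$ and $W$, the geometries $(\hat P,W)$ and $(P,W)$ satisfy (A.2) with probability at least $1-e^{-n\varepsilon_n^2}$.*

*Proof.* Let $q_h(\mathbf x)$ be either $|h(\mathbf x)|^2$ or $h(\mathbf x)^TW(\mathbf x)^{-1}h(\mathbf x)$, and fix $u\in(0,1)$. For a difference $h$ within a cell, $0\le q_h\le\kappa^3\tau^2$. Bernstein's inequality gives
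$$
\Pr\{|\hat Pq_h-Pq_h|>u(Pq_h+\varepsilon_n^2)\}\le2\exp\{-3u^2\eta n\varepsilon_n^2/(8\kappa^3\tau^2)\}.
$$
By Condition 2, each cell has a $u\varepsilon_n$-net with at most $\exp(\Lambda_un\varepsilon_n^2)$ points, where $\Lambda_u$ does not depend on $\tau$. For small $\tau$, a union bound therefore controls all differences of net points with the stated probability.

Both $(Pq_h)^{1/2}$ and $(\hat Pq_h)^{1/2}$ are seminorms in $h$. They change by at most $Cu\varepsilon_n$ on passing to the net. Hence
$$|\hat Pq_h-Pq_h|\le Cu(\|h\|^2+\varepsilon_n^2)$$
for all differences within cells. Choose $u$ to be a small multiple of $\delta$. ∎

**Proof of Theorem 2.1.** (i) At level $v$, use the constants of Proposition A.1 with splitting fraction and $t$ both equal to $1/v$. Use the cells of Lemma A.4 for $\delta/2$ and $|I_0|=\lceil n/v\rceil$.

Fix $v\ge\max(12,6/\eta)$, and let $W\in\mathcal W_n$ be the best approximation to $\Sigma$. Put $\mathfrak b=(P,W)$ and $\mathfrak a=(\hat P,W)$. For large $n$, Conditions 1 and 3 give (E1)–(E3) with $\beta=0$.

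The geometries $\mathfrak b$ and $\mathfrak w$ have the same norm, and $|J_{\mathfrak b}(h)-J(h)|\le o(1)\|h\|^2$. On the event of Lemma A.4, therefore, (A.2) holds both for $(\mathfrak a,\mathfrak b)$ and for $(\mathfrak w,\mathfrak a)$.

Condition on $I_0$ and apply the proposition twice. Applied to the observed data, it bounds the risk of $\hat\mu_{v,W}$ by $B_{\mathfrak a}(|I_2|)+\varepsilon_n^2/v$. Applied to $|I_2|$ units of the Gaussian model $\mathfrak a$, with $\mathfrak w$ used in Step 2, it gives
$$
B_{\mathfrak a}(|I_2|)\le R_{\mathfrak a}(|I_2|)\le\rho((1-6/v)n)+\varepsilon_n^2/v .
$$
The exceptional event contributes $O(e^{-n\varepsilon_n^2})=o(\varepsilon_n^2)$.

The final comparison involves at most $n^2$ candidates and at least $n/\log n$ subjects. By Lemma A.1, for each $s\in(0,1]$ and all large $n$,
$$
E\|\hat\mu-\mu\|^2\le(1+s)\{\rho((1-\eta)n)+3\varepsilon_n^2/v\}+\frac{C(\log n)^2}{sn}.
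$$
The last term is $o(\varepsilon_n^2)$, and $\hat\mu$ does not depend on $s$ or $v$. In view of (A.1), letting $s\to0$ and $v\to\infty$ proves (i).

(ii) Apply the proposition to $\lfloor(1+\eta)n\rfloor$ units of white noise, with $\mathfrak a=(P,\Sigma)$ and splitting fraction $\eta/8$. The left side of (A.2) is zero, and $|I_2|\ge n$ for large $n$. Since $t$ is arbitrary,

$$
\rho((1+\eta)n)\le B_{(P,\Sigma)}(n)+o(\varepsilon_n^2). \tag{A.6}
$$

This proves (ii), because $B_{(P,\Sigma)}\le R_{(P,\Sigma)}$.

(iii) Model (2) is translation invariant, so we may take $\mathcal F$ to be star-shaped about zero. For $c\ge1$, estimating over $c^{-1/2}\mathcal F\subset\mathcal F$ at size $cn$ is a rescaled copy of estimating over $\mathcal F$ at size $n$. Hence $\rho(cn)\ge\rho(n)/c$. By (A.1), $\rho((1\pm\eta)n)-\rho(n)=O(\eta\varepsilon_n^2)$ for $\eta\le1/2$. Let $\eta\to0$.

None of the constants above depends on $P$ or on the error law, and $\Sigma$ enters only through Condition 3. This gives the uniformity. ∎

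**Proof of Theorem 2.2.** The form $J-J_w$ is integration of $h(x)h(x')$ against a signed measure bounded by $\kappa$ times the pair measure. It is therefore represented by a self-adjoint Hilbert–Schmidt operator $T$ on $L^2(\nu)$. Given $\delta$, finitely many eigenfunctions $\phi_1,\dots,\phi_q$ of $T$ satisfy
$$
|J(h)-J_w(h)|\le\delta\|h\|^2+\|T\|_{\rm op}\sum_{l\le q}\langle h,\phi_l\rangle^2 .
$$
Take cells of diameter at most $\delta$, and subdivide them so that each $\langle g,\phi_l\rangle$ varies by at most $1/n$ within a cell. There are $O(n^q)=\exp\{o(n\varepsilon_n^2)\}$ cells. For large $n$, the two white noise geometries satisfy (A.2). Apply Proposition A.1 in each direction. ∎

**Proof of Theorem 4.1.** Put $\varepsilon^2=\varepsilon_N^2+1/n$. Then $H(\varepsilon)=O(N\varepsilon^2)$, $N\varepsilon^2\ge m$ and $N\varepsilon^2/(\log N)^2\to\infty$.

*Upper bound.* Divide $[0,1]^d$ into $L$ equal cubes, where $L\to\infty$ so slowly that
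$$L\le m^{1/7},\qquad L\log N=o\{(N\varepsilon^2)^{1/2}\}.$$
Let $\Pi$ be the orthogonal projection onto the functions that are constant on these cubes. We estimate $\Pi\mu$ and $(1-\Pi)\mu$ separately.

Let $\bar\mu$ equal $(L/N)\sum_{i,j}y_{ij}1(x_{ij}\in Q)$ on each cube $Q$. Given the $Z_i$, its mean is $\Pi(\mu+n^{-1}\sum Z_i)$. Thus

$$
E\|\bar\mu-\Pi\mu\|^2\le\operatorname{tr}\Gamma/n+O(L/N)=\operatorname{tr}\Gamma/n+o(1/n). \tag{A.7}
$$

Put $m_0=\lceil\sqrt m\rceil$. Use the first $m_0$ visits of each subject for reference, the next $m_0$ for validation, and the rest for fitting. On each cube, let $\hat Y_i$ be the average of the reference responses of subject $i$ in that cube, or zero if there are none. Put $c_0=E\hat Y_i$ and $D_i=Z_i-\hat Y_i+c_0$. The function $c_0$ is constant on cubes and bounded by $\kappa$, and the $D_i$ are independent and centered. At the other visits,
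$$
y^*_{ij}:=y_{ij}-\hat Y_i(x_{ij})=(\mu-c_0)(x_{ij})+D_i(x_{ij})+e_{ij}.
$$

We claim that $\Delta_i=\exp(\|D_i\|_\infty)-1$ satisfies

$$
E\Delta_i^2\to0\quad\text{uniformly in }\mu\in\mathcal F. \tag{A.8}
$$

For one subject, let $n_Q$ be the number of reference visits in $Q$, and let $\bar e_Q$ be their average measurement error, with $\bar e_Q=0$ if $n_Q=0$. For fixed $a>0$, the Cauchy–Schwarz and Jensen inequalities give $E(e^{a|\bar e_Q|}-1\mid n_Q)\le C_an_Q^{-1/2}$ when $n_Q\ge1$. Since $E\{1/(n_Q+1)\}\le L/m_0$,
$$
E\exp(a\max_Q|\bar e_Q|)\le1+C_a'L^{3/2}m_0^{-1/2}\to1 .
$$
We always have $\|D_i\|_\infty\le2\|Z_i\|_\infty+2\kappa+\max_Q|\bar e_Q|$, so its exponential moments stay bounded. With probability at least $1-Le^{-m_0/L}\to1$, no cube is empty. On that event,
$$
\|D_i\|_\infty\le\operatorname{osc}(Z_i)+\operatorname{osc}(\mu)+\max_Q|\bar e_Q|+\kappa e^{-m_0/L},
$$
where osc is the largest oscillation on a cube. The class $\mathcal F$ is equicontinuous, being a totally bounded set of continuous functions. Hence $\|D_i\|_\infty\to0$ in probability, uniformly in $\mu$, and (A.8) follows.

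We now form the candidates. Let $c$ range over the functions that are constant on cubes, with values in $(\kappa/N)\mathbb Z\cap[-\kappa,\kappa]$. Let $\tilde\sigma^2$ range over a grid of $[1/\kappa,\kappa]$ with mesh $\kappa/N$, and let $v\in\{12,\dots,N\}$. For each triple, apply the estimator of Proposition A.1, with $N$ in place of $n$ and $\eta=t=1/v$, to the fitting observations $(x_{ij},\,y_{ij}^*+c(x_{ij}))$. Each observation is a unit, with $W_i=\tilde\sigma^2$, and $\mathfrak a$ is white noise with information $\tilde\sigma^{-2}\|h\|^2$. The left side of (A.2) is zero. Subtract $c$ from the result to obtain a candidate for $\mu-c_0$. Let $\hat g$ be the candidate that best fits the validation observations $(x_{ij},y^*_{ij})$ in squared error, and set
$$
\hat\mu=\bar\mu+(1-\Pi)\hat g .
$$

To analyze $\hat g$, condition on the $Z_i$ and the reference visits. The remaining observations are then independent. Order the fitting observations by visit number first and by subject second, and take consecutive blocks. For fixed $v$ and large $n$, each subject has a nonrandom share $\omega_i\le2/n$ of each block. The same is true of the validation observations.

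Take $c$ and $\tilde\sigma^2$ nearest to $c_0$ and $\sigma^2$. The error of a unit from subject $i$ is $e_{ij}+(D_i+c-c_0)(x_{ij})$. Its constants in (E1) and (E3) are at most $4e^{1/N}(1+\Delta_i)$ and $C(\Delta_i+1/N)$. Thus (E1) and (E3) hold in every block once $n^{-1}\sum\Delta_i$ is below a fixed positive threshold. By (A.8) and Chebyshev's inequality, this fails with probability $o(1/n)$. The loss of $\hat g$ is bounded, so that event contributes $o(\varepsilon^2)$.

Assumption (E2) holds with $\beta\le C(\max\|\sum_i\omega_iD_i\|+1/N)$, the maximum being over the four blocks. By (A.8),
$$
E\beta^2\le C(E\|D_1\|^2/n+N^{-2})=o(\varepsilon^2).
$$
For large fixed $v$, Proposition A.1 therefore bounds the risk of this candidate by $\rho_\sigma((1-\eta)N)+\varepsilon^2/v+o(\varepsilon^2)$.

The logarithm of the number of candidates is $O(L\log N)$. The number of validation observations is $nm_0\ge N/(N\varepsilon^2)^{1/2}$. By the choice of $L$, their ratio is $o(\varepsilon^2)$. Apply Lemma A.1 and let $s\to0$ and $v\to\infty$ as before. This gives
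$$
E\|\hat g-(\mu-c_0)\|^2\le\rho_\sigma((1-\eta)N)+o(\varepsilon^2).
$$
Since $(1-\Pi)c_0=0$, part (i) follows from (A.7) and orthogonality. For convex $\mathcal F$, the scaling argument for Theorem 2.1(iii) allows $\eta=0$.

*Lower bound.* By assumption, the reproducing kernel Hilbert space has an orthonormal basis $\phi_1,\phi_2,\dots$ in the span of $\mathcal F$. It satisfies $\sum_l\|\phi_l\|^2=\operatorname{tr}\Gamma$, the norms being those of $L^2$. Fix $t\in(0,1)$ and choose $q$ with $\sum_{l\le q}\|\phi_l\|^2\ge\operatorname{tr}\Gamma-t$. We may write
$$
Z_i=\sum_{l\le q}\zeta_{il}\phi_l+Z_i',
$$
where the $\zeta_{il}$ are independent standard normal variables, independent of $Z'_i$. Let $\Pi_q$ be the $L^2$ projection onto the span of $\phi_1,\dots,\phi_q$.

Since $\mathcal F$ is convex and symmetric, there is $a>0$ such that $\sum_{l\le q}\vartheta_l\phi_l\in t\mathcal F$ for all $\vartheta\in[-a,a]^q$. Put
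$$\mu=f+\sum_{l\le q}\vartheta_l\phi_l,\qquad f\in(1-t)\mathcal F,$$
so that $\mu\in\mathcal F$. Give $\vartheta$ a smooth prior supported in that cube, with finite Fisher information matrix $\mathcal I_0$. Give $f$ an independent, finitely supported prior. The Bayes risk is the sum of the Bayes risks for $\Pi_q\mu$ and $(1-\Pi_q)\mu$, and we bound these separately.

For the first, reveal $f$, all $x_{ij}$, $e_{ij}$ and $Z_i'$, and the vectors $(\vartheta_l+\zeta_{il})_{l\le q}$. These determine the data and amount to $n$ observations from $N(\vartheta,I_q)$. The van Trees inequality [Gill and Levit (1995)] bounds the Bayes mean squared error matrix of $\vartheta$ below by $(nI_q+\mathcal I_0)^{-1}$. The first Bayes risk is therefore at least $(\operatorname{tr}\Gamma-t)/n-o(1/n)$.

For the second, reveal $\vartheta$ and all $Z_i$. What remains is regression for $f$ with $N$ independent Gaussian observations, and $(1-\Pi_q)\mu=(1-\Pi_q)f$. Empirical inner products estimate $\Pi_qf$ with risk $O(1/N)$. Hence the second Bayes risk is at least the Bayes risk for $f$ in this regression, minus $O(1/N)$.

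Apply (A.6) with clusters of size one and the class $(1-t)\mathcal F$. The prior for $f$ can be chosen so that its Bayes risk is at least the white noise minimax risk of $(1-t)\mathcal F$ at size $(1+t)N$, minus $o(\varepsilon^2)$. By scaling, that minimax risk is
$$
(1-t)^2\rho_\sigma\{(1-t)^2(1+t)N\}\ge(1-t)^2\rho_\sigma(N).
$$
Add the two bounds, recall that $\rho_\sigma(N)=O(\varepsilon^2)$, and let $t\to0$. ∎
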